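\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\A}{\mathcal{A}}
\newcommand{\xra}{\xrightarrow}

\begin{document}
\title[Exponents of Cohomotopy]{On the Exponents of Cohomotopy Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and let $h\colon\pi^{2n+1}(X;\Zp)\to H^{2n+1}(X;\Zp)$ be the cohomotopy Hurewicz map. We determine the largest exponent of its kernel, over all complexes $X$ of dimension at most $d$, to within one factor of $p$ for every $n$ and $d$, and exactly in an explicit range of dimensions. It is $p^{\kappa}$ or $p^{\kappa+1}$, where $\kappa$ is the maximum of $a_1+\cdots+a_n$ subject to $2(p^{a_1}+\cdots+p^{a_n})\leq d$. The same holds for the cokernel on suspensions. In particular, these exponents grow like $d^{\,n}$, whereas obstruction theory gives bounds exponential in $d$. The lower bound comes from $K$-theory and the upper bound from the double suspension.
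\end{abstract}

\maketitle

\section{Introduction}

The cohomotopy sets $\pi^m(X)=[X,S^m]$ were given a group structure in the stable range by Borsuk \cite{Borsuk} and Spanier \cite{Spanier}, and Peterson \cite{Peterson} later allowed coefficients. They are usually computed by comparison with cohomology, through the Hurewicz map $h\colon\pi^m(X)\to H^m(X)$. Steenrod \cite{Steenrod} did this for $\dim(X)\leq m+1$. Li, Pan and Wu \cite{LPW} did it at each prime $p$, with $p$-local and with mod $p^r$ coefficients, for $\dim(X)\leq m+2p-3$; in that range the kernel of $h$ is killed by $p$. For odd $m$, Serre \cite{Serre} proved that $h$ is an isomorphism modulo torsion in every dimension. In this paper we ask how large that torsion can be.

The question has a geometric meaning. On a closed oriented manifold, the image of $h$ consists of the classes dual to framed submanifolds, and the kernel consists of the framed bordism classes that homology does not see. For complex projective spaces, the cokernel of the stable Hurewicz map gives the divisibility conditions on Seiberg--Witten invariants found by Bauer and Furuta \cite{BF}.

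Two extreme cases are understood at odd primes. If $X$ is a sphere or a $2n$-fold suspension, the kernel of $h$ in degree $2n+1$ is killed by $p^n$, by the theorem of Cohen, Moore and Neisendorfer \cite{CMN,Nei81}; the case $n=1$ is due to Selick \cite{Selick}. If $X$ is a spectrum with cells up to $t$ dimensions above $m$, the optimal exponent is about $p^{t/(2p-2)}$, by Adams' vanishing line \cite{Adams} and the work of Mathew \cite{Mathew}. For general complexes, Neisendorfer and Selick \cite{NS} showed that no bound is independent of the dimension, while an induction over skeleta gives a bound exponential in the dimension. We find the true rate of growth, which is polynomial.

We now fix our conventions. Throughout, $p$ is an odd prime and $q=2p-2$. A complex is a connected based CW-complex, not necessarily finite, and cohomology is reduced. Spheres occurring as targets are localized at $p$, so that $\pi^{m}(X;\Zp)=[X,S^m]$. For $f\in\pi^{2n+1}(X;\Zp)$, the multiple $kf$ is the composite of $f$ with the map of degree $k$. It is the $k$-th power of $f$ for the H-space structure of $S^{2n+1}$, with any bracketing; this is relevant for $p=3$, where the structure need not be associative.

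Let $n\geq1$ and $d\geq 2n$. We study the following two numbers.
\begin{itemize}
\item $\varepsilon(n,d)$ is the least $e$ such that $p^e$ kills the kernel of
\[h\colon\pi^{2n+1}(X;\Zp)\to H^{2n+1}(X;\Zp)\]
for all complexes $X$ of dimension $\leq d$.
\item $\gamma(n,d)$ is the least $e$ such that $p^e$ kills the cokernel of
\[h\colon\pi^{2n+1}(\Sigma X;\Zp)\to H^{2n+1}(\Sigma X;\Zp)\]
for all complexes $X$ of dimension $\leq d$.
\end{itemize}
They will be compared with
\[\kappa(n,d)=\max\{a_1+\cdots+a_n : a_i\in\Z_{\geq0},\ 2(p^{a_1}+\cdots+p^{a_n})\leq d\}.\]
Write an integer $e\geq1$ as $e=na+r$ with $a\geq0$ and $1\leq r\leq n$, and put
\begin{equation}\label{def:D}
d_e=p^a(2n+qr),\qquad D_e=d_e-2(p^a-1).
\end{equation}
Put $d_0=2n$. By convexity, $\kappa(n,d)=e$ if and only if $d_e\leq d<d_{e+1}$.

\begin{theorem}\label{thm:kernel}
Let $n\geq1$, $d\geq 2n$ and $\kappa=\kappa(n,d)$.
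\begin{enumerate}[1.]
\item We have $\kappa\leq\varepsilon(n,d)\leq\kappa+1$.
\item If $d<D_{\kappa+1}$, then $\varepsilon(n,d)=\kappa$.
\end{enumerate}
\end{theorem}

Part 2 covers all $d<2np$, and it covers more than the fraction $(p-2)/(p-1)$ of every interval $d_e\leq d<d_{e+1}$. For example, if $p=5$, then $\varepsilon(2,d)$ equals $2$ for $20\leq d<52$, equals $3$ for $60\leq d<92$, and equals $4$ for $100\leq d<252$.

Our second theorem is a quantitative form of Serre's theorem on the realization of cohomology classes by maps into spheres.

\begin{theorem}\label{thm:cokernel}
Let $n\geq1$ and $d\geq2n$.
\begin{enumerate}[1.]
\item We have $\kappa(n,d)\leq\gamma(n,d)\leq\varepsilon(n,d)$. The same bounds hold for the cokernel of the stable Hurewicz map $\pi^{2n}_s(X;\Zp)\to H^{2n}(X;\Zp)$ over complexes of dimension $\leq d$.
\item Let $X$ be any complex of dimension $\leq d$, where $d\geq2n+1$, and let $e=\kappa(n+1,d+1)+2$. For each $x\in H^{2n+1}(X;\Zp)$, the class $p^ex$ is induced by a map $X\to S^{2n+1}$.
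\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:growth}
For $n\geq1$ and $d\geq2n$,
\[\Big(\frac{d}{2np}\Big)^n<p^{\gamma(n,d)}\leq p^{\varepsilon(n,d)}\leq p\Big(\frac{d}{2n}\Big)^n.\]
\end{corollary}

Each double suspension of the source lowers the degree of this polynomial by one. The next theorem thus interpolates between Theorem \ref{thm:kernel} and the theorem of Cohen, Moore and Neisendorfer.

\begin{theorem}\label{thm:susp}
Let $0\leq j<n$ and $d\geq 2(n-j)$. Let $\varepsilon_j(n,d)$ be the least $e$ such that $p^e$ kills the kernel of $h$ on $\pi^{2n+1}(\Sigma^{2j}X;\Zp)$ for all complexes $X$ of dimension $\leq d$. Then
\[\kappa(n-j,d)\leq\varepsilon_j(n,d)\leq\kappa(n-j,d)+j+1.\]
\end{theorem}

All the upper bounds follow from one statement about the $(2n+1)$-connected cover $S^{2n+1}\langle2n+1\rangle$ of the sphere.

\begin{theorem}\label{thm:lift}
For $n\geq1$ and $e\geq0$, the self-map of $S^{2n+1}\langle 2n+1\rangle$ induced by the map of degree $p^e$ lifts to the $(D_{e+1}-1)$-connected cover of $S^{2n+1}$.
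\end{theorem}

The idea of the proof is as follows. Multiplication by $p$ desuspends a class on a double suspension from $S^{2l+1}$ to $S^{2l-1}$. Our sources are not suspensions. However, a class that vanishes below dimension $c$ behaves like a stable class up to about dimension $pc$, so it can be desuspended in that range. We record how far a class desuspends on each skeleton, and show that every multiplication by $p$ advances this record by one step. After $n$ steps the connectivity has been multiplied by nearly $p$. Growth of this kind was first found by Barratt \cite{Barratt}, for the homotopy groups of suspensions of finite order.

\begin{remark}
Three points remain open. We do not decide between $\kappa$ and $\kappa+1$ when $D_{\kappa+1}\leq d<d_{\kappa+1}$. For complexes that are not suspensions, our bound on the cokernel has degree $n+1$ in $d$, while our examples have degree $n$. We prove nothing at the prime $2$.
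\end{remark}

The paper is organized as follows. Section \ref{sec:prelim} recalls the double suspension and proves two lemmas on stable approximation. Section \ref{sec:K} obtains the lower bounds from $K$-theory. In Section \ref{sec:unstable} we prove Theorem \ref{thm:lift} and deduce the other results.

\section{Preliminaries}\label{sec:prelim}

In this section we first state the facts about spheres that we use, and then prove some lemmas about spaces with an action of the roots of unity.

\subsection{The double suspension}
Write $G_l=S^{2l+1}\langle2l+1\rangle$ for $l\geq0$; thus $G_0$ is contractible. Let $\phi$ denote the self-map of degree $p$ of a sphere, as well as the maps it induces on loop spaces and connected covers. Let $E\colon S^{2l-1}\to\Omega^2S^{2l+1}$ be the double suspension. It commutes with $\phi$.

\begin{theorem}\label{thm:CMN}
Let $l\geq1$.
\begin{enumerate}[1.]
\item {\rm(Serre \cite{Serre}; cf.~\cite{NeiBook})} The homotopy groups of $G_l$ are finite $p$-groups, and they vanish in degrees $<2l+q$. The map $E\colon S^{2l-1}\to\Omega^2S^{2l+1}$ is bijective on $\pi_i$ for $i<2pl-3$ and surjective for $i=2pl-3$.
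\item {\rm(Cohen--Moore--Neisendorfer \cite{CMN}; Neisendorfer \cite{Nei81} for $p=3$)} There is a map $\pi\colon\Omega^2S^{2l+1}\to S^{2l-1}$ such that $E\pi\simeq\phi$ and $\pi E\simeq\phi$.
\end{enumerate}
\end{theorem}

Let $\mu\subset\Z_p^\times$ be the group of $(p-1)$-st roots of unity. Following Sullivan \cite{Sullivan}, we use $\mu$ to separate homotopy types by weight. The $p$-completion of $\Sigma^{2l}K(\Z_p,1)$ is a model for the $p$-completion of $S^{2l+1}$, and $\Z_p$ acts on it through multiplication on $K(\Z_p,1)$. Completion does not change $G_l$. Hence $\mu$ acts on $G_l$, and the maps $\phi\colon G_l\to G_l$ and $E\colon G_{l-1}\to\Omega^2G_l$ are equivariant. Since the completed sphere is an H-space, $\omega\in\mu$ acts on $\pi_*(G_l)$ as multiplication by $\omega$. We shall not need $\pi$ to be equivariant.

\subsection{Some lemmas}
A map is \emph{$k$-connected} if its relative homotopy groups vanish in degrees $\leq k$. We write $\{Y,\A\}$ for the group of homotopy classes of maps from $\Sigma^\infty Y$ to a spectrum $\A$.

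A $\Z_p[\mu]$-module has \emph{weight} $w\in\Z/(p-1)$ if each $\omega\in\mu$ acts as $\omega^w$. The order of $\mu$ is prime to $p$ and its characters are defined over $\Z_p$. Therefore a $p$-complete spectrum with a $\mu$-action splits naturally into $p-1$ summands, whose homotopy and homology groups have the respective weights.

A \emph{space of weight one} is a simply connected space $A$ with a based $\mu$-action whose homotopy groups are finite $p$-groups of weight $1$. Examples are the spaces $G_l$ and their connected covers. For such a space, let $LA$ be the summand of weight $1$ of $\Sigma^\infty A$, and let
\[u\colon A\to\Omega^\infty LA\]
be the equivariant map adjoint to the projection. Both are natural for equivariant maps. The next lemma is a form of Freudenthal's theorem in which the range $2a$ is replaced by $pa$.

\begin{lemma}\label{lem:unit}
If $A$ is an $(a-1)$-connected space of weight one, $a\geq2$, then $u$ is $(pa-1)$-connected. In particular, $[Y,A]\to\{Y,LA\}$ is bijective when $\dim(Y)\leq pa-2$.
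\begin{proof}
Put $\A=LA$. This is an $(a-1)$-connected spectrum whose homotopy and homology have weight $1$. The Goodwillie tower of $\Sigma^\infty\Omega^\infty\A$ is natural in $\A$ and converges, its first stage is the counit $\Sigma^\infty\Omega^\infty\A\to\A$, and its $j$-th layer is $(\A^{\wedge j})_{h\Sigma_j}$; see \cite{Arone,AK}. This layer is $(ja-1)$-connected and has weight $j$. For $2\leq j\leq p-1$ we have $j\not\equiv1\pmod{p-1}$, so these layers contribute nothing to weight $1$. It follows that the fibre of the counit $L\Omega^\infty\A\to\A$ is $(pa-1)$-connected.

The composite
\[LA\xra{Lu}L\Omega^\infty\A\to\A\]
is the identity. So the cofibre of $Lu$ is equivalent to the above fibre, and the part of weight $1$ of $H_i(\Omega^\infty\A,A)$ vanishes for $i\leq pa-1$.

On the other hand, the relative groups $\pi_i(\Omega^\infty\A,A)$ have weight $1$, because the homotopy groups of both spaces do. By the relative Hurewicz theorem, the first nonzero one is isomorphic to the relative homology group of the same degree. That degree is therefore at least $pa$.
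\end{proof}
\end{lemma}

\begin{lemma}\label{lem:loop}
Let $A$ be an $(a-1)$-connected space of weight one, $a\geq4$, and let $\sigma\colon\Sigma^2L\Omega^2A\to LA$ be induced by evaluation. Then
\[\sigma\colon\{Y,\Sigma^2L\Omega^2A\}\to\{Y,LA\}\]
is bijective when $\dim(Y)<p(a-2)+2$.
\begin{proof}
The composite
\[\pi_j(A)=\pi_{j-2}(\Omega^2A)\xra{u}\pi_j(\Sigma^2L\Omega^2A)\xra{\sigma}\pi_j(LA)\]
is induced by the map $u$ for $A$, so it is bijective for $j\leq pa-2$. By Lemma \ref{lem:unit} for $\Omega^2A$, the first arrow is surjective for $j\leq p(a-2)+1$. Since $p(a-2)+2\leq pa-2$, the map $\sigma$ is injective on $\pi_j$ for $j\leq p(a-2)+1$ and surjective for $j\leq p(a-2)+2$. The lemma follows.
\end{proof}
\end{lemma}

\section{$K$-theory and cohomotopy}\label{sec:K}

In this section we prove the lower bounds, and we relate the kernel and the cokernel of $h$ to the space $G_n$.

\subsection{Denominators of the logarithm}
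The use of $K$-theory on projective spaces to rule out exponents goes back to Neisendorfer and Selick \cite{NS}. We need the following quantitative form.

\begin{proposition}\label{prop:K}
Let $X=\CP^{k_1}\times\cdots\times\CP^{k_m}$ with $k_i=p^{a_i}$, and let $x=x_1\cdots x_m\in H^{2m}(X;\Zp)$ be the product of the generators. If $p^ex$ is induced by a stable map $X\to S^{2m}$, then $e\geq a_1+\cdots+a_m$.
\begin{proof}
The pullback of the Bott class is an element of
\[K(X)\otimes\Zp=\Zp[y_1,\dots,y_m]/(y_1^{k_1+1},\dots,y_m^{k_m+1})\]
with Chern character $p^ex$. Since $\mathrm{ch}(y_i)=\exp(x_i)-1$, this element is
\[p^e\log(1+y_1)\cdots\log(1+y_m).\]
Its coefficient at $y_1^{k_1}\cdots y_m^{k_m}$ is $\pm p^e/(k_1\cdots k_m)$, which must lie in $\Zp$.
\end{proof}
\end{proposition}

\subsection{Reduction to the connected cover}
The fibration $G_n\to S^{2n+1}\to K(\Zp,2n+1)$ gives an exact sequence of pointed sets
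\begin{multline}\label{ES}
\pi^{2n+1}(\Sigma X;\Zp)\xra{h}H^{2n}(X;\Zp)\xra{\partial}[X,G_n]\\
\to\pi^{2n+1}(X;\Zp)\xra{h}H^{2n+1}(X;\Zp).
\end{multline}
The map of degree $p$ acts on the whole fibration, so $\partial(px)=\phi\circ\partial(x)$. Note that $\varepsilon_0(n,d)=\varepsilon(n,d)$.

\begin{proposition}\label{prop:reduce}
Let $0\leq j<n$ and $d\geq2(n-j)$.
\begin{enumerate}
\item $\varepsilon_j(n,d)$ is the least $e$ such that $\phi^ef$ is null for every complex $X$ of dimension $\leq d$ and every map $f\colon\Sigma^{2j}X\to G_n$.
\item $\varepsilon_j(n,d)\geq\kappa(n-j,d)$.
\item If $d\geq 2n$, then $\gamma(n,d)\leq\varepsilon(n,d)$.
\end{enumerate}
\begin{proof}
(1) If all such $\phi^ef$ are null, then $\varepsilon_j(n,d)\leq e$ by (\ref{ES}). Conversely, let $e=\varepsilon_j(n,d)$. Choose a CW-model of $\Omega^{2j}G_n$ with no cells of positive dimension below $2n+q-2j$. Let $W$ be its $d$-skeleton and let $v\colon\Sigma^{2j}W\to G_n$ be the evaluation map. Then $\phi^ev$ becomes null in $S^{2n+1}$. Since $H^{2n}(\Sigma^{2j}W;\Zp)=0$, the sequence (\ref{ES}) shows that $\phi^ev$ is null. Every $f$ factors through $v$ by cellular approximation.

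(2) Take $X$ and $x$ as in Proposition \ref{prop:K}, with $m=n-j$, with $\dim(X)\leq d$, and with $\sum a_i=\kappa(n-j,d)$. Regard $x$ as a class in $H^{2n}(\Sigma^{2j}X;\Zp)$. For $e=\varepsilon_j(n,d)$, part (1) gives $\partial(p^ex)=\phi^e\partial(x)=0$. So $p^ex$ is induced by a map $\Sigma^{2j+1}X\to S^{2n+1}$, and Proposition \ref{prop:K} applies.

(3) If $\dim(X)\leq d$ and $e=\varepsilon(n,d)$, then $\partial(p^ex)=0$ for all $x\in H^{2n}(X;\Zp)$, again by (1).
\end{proof}
\end{proposition}

\section{Unstable homotopy theory and cohomotopy}\label{sec:unstable}

Fix $n\geq1$. In this section we write $X^{<b}$ for the $(b-1)$-skeleton of a complex $X$.

\subsection{Stable models for connected covers}
For $0\leq l\leq n$ and $c\geq2n+q$, let $A_l(c)$ be the connected cover of $G_l$ that keeps the homotopy groups in degrees $\geq c-2(n-l)$. Put
\[\A_l(c)=\Sigma^{2(n-l)}LA_l(c).\]
The shift places all the spheres in the grading of $S^{2n+1}$. The spectrum $\A_l(c)$ is $(c-1)$-connected, and $\A_0(c)$ is contractible. By Theorem \ref{thm:CMN}, $A_l(2n+q)=G_l$.

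For $c\leq c'$ there are maps $\A_l(c')\to\A_l(c)$. The double suspension restricts to an equivariant map $A_{l-1}(c)\to\Omega^2A_l(c)$, whose adjoint induces
\[E\colon\A_{l-1}(c)\to\A_l(c).\]
These maps commute with each other and with $\phi$. For $1\leq l\leq n+1$, put
\[\rho_l(c)=p(c-2)+2-q(n-l).\]
Then $\rho_{l+1}(c)=pc-q(n-l)$.

\begin{lemma}\label{lem:models}
Let $1\leq l\leq n$ and $c\geq 2n+q$.
\begin{enumerate}
\item For $j\geq c$, the map $\pi_{j-2(n-l)}(G_l)\to\pi_j(\A_l(c))$ induced by $u$ is bijective if $j\leq\rho_{l+1}(c)-2$, and surjective if $j=\rho_{l+1}(c)-1$.
\item Let $c'\geq c$, and let $Y'$ be a subcomplex of $Y$ such that the cells of $Y$ outside $Y'$ have dimensions $i$ with $c'\leq i<\rho_{l+1}(c)$. Let $\eta\in\{Y,\A_l(c)\}$. Then every lift of $\eta|_{Y'}$ to $\A_l(c')$ extends to a lift of $\eta$.
\item For complexes $Y$ of dimension $<\rho_l(c)$ there is a natural homomorphism
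\[\pi\colon\{Y,\A_l(c)\}\to\{Y,\A_{l-1}(c)\}\]
such that $E\pi=\phi$ and $\pi E=\phi$.
\end{enumerate}
\begin{proof}
Put $a=c-2(n-l)$, so that $a\geq2l+q\geq6$.

(1) This is Lemma \ref{lem:unit} for $A_l(c)$, because $pa+2(n-l)=\rho_{l+1}(c)$.

(2) By (1), the map $\A_l(c')\to\A_l(c)$ is injective on $\pi_j$ for $j\leq\rho_{l+1}(c)-2$ and surjective for $c'\leq j\leq\rho_{l+1}(c)-1$. Its relative homotopy groups therefore vanish in the dimensions of the cells in question, and the lift extends cell by cell.

(3) Write $P=\Omega^2A_l(c)$ and $Q=A_{l-1}(c)$. The maps of Theorem \ref{thm:CMN} restrict to maps $E\colon Q\to P$ and $\pi\colon P\to Q$, with both composites homotopic to $\phi$. Let $\pi'$ be the composite
\[LP\to\Sigma^\infty P\xra{\Sigma^\infty\pi}\Sigma^\infty Q\to LQ.\]
Since $E$ is equivariant, $\Sigma^\infty E$ commutes with the inclusions and projections of the summands of weight $1$. Hence $LE\circ\pi'=L\phi$ and $\pi'\circ LE=L\phi$.

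After suspending $2(n-l)+2$ times, the stable map $E$ factors as
\[\A_{l-1}(c)\xra{LE}\Sigma^{2(n-l)+2}LP\xra{\sigma}\A_l(c).\]
By Lemma \ref{lem:loop}, $\sigma$ induces a bijection on $\{Y,-\}$ when
\[\dim(Y)<p(a-2)+2+2(n-l)=\rho_l(c).\]
Define $\pi=\pi'\sigma^{-1}$. Then $\pi E=\pi'\circ LE=\phi$, and $E\pi=\sigma\circ L\phi\circ\sigma^{-1}=\phi$ by the naturality of $\sigma$.
\end{proof}
\end{lemma}

\subsection{Ladders of desuspensions}
The numbers (\ref{def:D}) can also be written as $D_{na+r}=p^a(2n-2+qr)+2$. Thus
\begin{equation}\label{eq:rec}
D_r=2n+qr\quad(1\leq r\leq n),\qquad D_{e+n}=p(D_e-2)+2 .
\end{equation}
Each difference $D_{e+1}-D_e$ has the form $qp^a$ or $qp^a(p-1)$, so it is at least $q$.

Given $e\geq0$, write $b_l=D_{e+l}$ for $l\geq1$. By (\ref{eq:rec}) we have $b_{n+1}=\rho_n(b_1)$. Since consecutive terms differ by at least $q$, it follows that
\begin{equation}\label{eq:range}
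b_{l+1}\leq\rho_l(b_1)\qquad\text{for }1\leq l\leq n.
\end{equation}

Let $X$ be a complex, possibly of infinite dimension. A \emph{ladder of height $e$} for a map $f\colon X\to A_n(b_1)$ is a sequence of classes
\[\theta_l\in\{X^{<b_{l+1}},\A_l(b_1)\},\qquad 0\leq l\leq n,\]
such that $\theta_n$ is the restriction of $uf$ and
\begin{equation}\label{eq:ladder}
\theta_l|_{X^{<b_l}}=E\theta_{l-1}\qquad\text{for }1\leq l\leq n.
\end{equation}
Necessarily $\theta_0=0$. Informally, a ladder says that $f$ desuspends to $S^{2l+1}$ on the skeleton $X^{<b_{l+1}}$, compatibly as $l$ varies.

\begin{lemma}\label{lem:start}
Every map $f\colon X\to G_n=A_n(D_1)$ has a ladder of height $0$.
\begin{proof}
Here $b_l=2n+ql$ for $1\leq l\leq n$. We construct the classes by downward induction on $l$, starting from $\theta_n$.

Suppose that $\theta_l$ is given and $l\geq2$. By (\ref{eq:range}) we have $b_l\leq\rho_l(b_1)-q$. So Lemma \ref{lem:models}(1) identifies the map $E\colon\pi_j(\A_{l-1}(b_1))\to\pi_j(\A_l(b_1))$, for $j\leq b_l-1$, with
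\[E\colon\pi_i(G_{l-1})\to\pi_{i+2}(G_l),\qquad i=j-2(n-l+1).\]
The value $j=b_l-1$ corresponds to $i=2pl-3$. By Theorem \ref{thm:CMN}, the stable map $E$ is therefore $(b_l-1)$-connected. Hence $\theta_l|_{X^{<b_l}}$ lifts to a class $\theta_{l-1}$.

For $l=1$, the condition (\ref{eq:ladder}) holds because $\A_1(b_1)$ is $(b_1-1)$-connected.
\end{proof}
\end{lemma}

The main step is that multiplication by $p$ raises the height of a ladder.

\begin{proposition}\label{prop:step}
If $f\colon X\to A_n(D_{e+1})$ has a ladder of height $e$, then $\phi f$ lifts to a map $f'\colon X\to A_n(D_{e+2})$ that has a ladder of height $e+1$.
\begin{proof}
Keep the notation $b_l=D_{e+l}$, and let $(\theta_l)$ be a ladder for $f$.

\emph{Step 1: desuspend each class.} By (\ref{eq:range}) and Lemma \ref{lem:models}(3), we may define
\[\eta_l=\pi\theta_{l+1}\in\{X^{<b_{l+2}},\A_l(b_1)\},\qquad 0\leq l\leq n-1.\]
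Then
\begin{equation}\label{eq:top}
E\eta_{n-1}=\phi\theta_n.
\end{equation}
For $1\leq l\leq n-1$, the relation (\ref{eq:ladder}) and the two identities for $\pi$ give
\begin{equation}\label{eq:eta}
\eta_l|_{X^{<b_{l+1}}}=\pi E\theta_l=\phi\theta_l=E\pi\theta_l=E\eta_{l-1}.
\end{equation}

\emph{Step 2: raise the connectivity.} We construct, by upward induction, lifts
\[\theta'_l\in\{X^{<b_{l+2}},\A_l(b_2)\}\]
of the classes $\eta_l$, for $0\leq l\leq n-1$, such that $\theta'_l|_{X^{<b_{l+1}}}=E\theta'_{l-1}$ when $l\geq1$.

Since $\A_0(b_1)$ is contractible, $\theta'_0=0$ is a lift of $\eta_0$. Suppose that $\theta'_{l-1}$ has been constructed. By (\ref{eq:eta}), the class $E\theta'_{l-1}$ is a lift of $\eta_l|_{X^{<b_{l+1}}}$ to $\A_l(b_2)$. The remaining cells of $X^{<b_{l+2}}$ have dimensions $i$ with
\[b_2\leq b_{l+1}\leq i<b_{l+2}\leq\rho_{l+1}(b_1).\]
By Lemma \ref{lem:models}(2), the lift extends to the required class $\theta'_l$.

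\emph{Step 3: return to spaces.} Put $Y=X^{<b_{n+1}}$. Since $b_{n+1}=pb_1-q$, Lemma \ref{lem:unit} shows that
\[u\colon[Y,A_n(c)]\to\{Y,\A_n(c)\}\]
is bijective for $c=b_1$ and for $c=b_2$. Let $g\colon Y\to A_n(b_2)$ correspond to $E\theta'_{n-1}$. The image of $g$ in $\{Y,\A_n(b_1)\}$ is $E\eta_{n-1}$, which equals $\phi\theta_n$ by (\ref{eq:top}). This is also the class of $\phi f|_Y$. Hence $g$ is a lift of $\phi f|_Y$.

The relative homotopy groups of $A_n(b_2)\to A_n(b_1)$ vanish in all degrees $\geq b_2$, and the cells of $X$ outside $Y$ have dimension $\geq b_{n+1}\geq b_2$. So $g$ extends to a lift $f'\colon X\to A_n(b_2)$ of $\phi f$.

Let $\theta'_n$ be the restriction of $uf'$ to $X^{<b_{n+2}}$. By the choice of $g$, its restriction to $Y$ is $E\theta'_{n-1}$. Thus $(\theta'_l)_{0\leq l\leq n}$ is a ladder of height $e+1$ for $f'$.
\end{proof}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
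Apply Lemma \ref{lem:start} to the identity map of a CW-model of $G_n$, and then apply Proposition \ref{prop:step} $e$ times. We obtain a lift of $\phi^e$ to $A_n(D_{e+1})$, which is the $(D_{e+1}-1)$-connected cover of $S^{2n+1}$.
\end{proof}

\subsection{The exponents}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
The lower bound is Proposition \ref{prop:reduce}(2) with $j=0$. By Theorem \ref{thm:lift}, $\phi^ef$ is null for every map $f\colon X\to G_n$ with $\dim(X)<D_{e+1}$. Hence
\begin{equation}\label{eq:upper}
\varepsilon(n,d)\leq e\qquad\text{whenever }d<D_{e+1}.
\end{equation}
Taking $e=\kappa$ proves part 2.

If $e+1=na+r$ with $1\leq r\leq n$, then $d_{e+1}-d_e=qp^a$, while $d_{e+1}-D_{e+1}=2(p^a-1)$. So $D_{e+1}>d_e$ for every $e\geq0$. In particular $d<d_{\kappa+1}<D_{\kappa+2}$, and (\ref{eq:upper}) with $e=\kappa+1$ completes part 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cokernel}]
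(1) A class induced by a map $\Sigma X\to S^{2n+1}$ is induced by a stable map $X\to S^{2n}$. So the stable cokernel is a quotient of the unstable one. The lower bound holds for the stable cokernel by Proposition \ref{prop:K}, and the upper bound holds for the unstable cokernel by Proposition \ref{prop:reduce}(3).

(2) Regard $x$ as a class in $H^{2n+2}(\Sigma X;\Zp)$. By (1) and Theorem \ref{thm:kernel}, we have $\gamma(n+1,d+1)\leq e-1$. So $p^{e-1}x$ is induced by a map $\Sigma^2X\to S^{2n+3}$. Compose its adjoint with
\[\pi\colon\Omega^2S^{2n+3}\to S^{2n+1}.\]
Since $\pi$ has degree $p$ on the bottom cell, the composite induces $p^ex$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:growth}]
The inequality of the arithmetic and geometric means gives $p^{\kappa(n,d)}\leq(d/2n)^n$. Taking every $a_i$ equal to $\lfloor\log_p(d/2n)\rfloor$ gives $p^{\kappa(n,d)}>(d/2np)^n$. Now apply Theorems \ref{thm:kernel} and \ref{thm:cokernel}.
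\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:susp}]
The lower bound is Proposition \ref{prop:reduce}(2). For the upper bound, let $\dim(X)\leq d$ and let $f\colon X\to\Omega^{2j}G_n$ be a map. Using $\phi\simeq E\pi$ on each of the spheres $S^{2n+1},\dots,S^{2(n-j)+3}$, and the fact that $\phi$ commutes with $E$, we get $\phi^jf\simeq E^jg$ for some $g\colon X\to G_{n-j}$.

Let $e=\kappa(n-j,d)+1$. By Theorem \ref{thm:kernel} and Proposition \ref{prop:reduce}(1), the map $\phi^eg$ is null. Therefore $\phi^{e+j}f\simeq E^j\phi^eg$ is null, and Proposition \ref{prop:reduce}(1) gives $\varepsilon_j(n,d)\leq e+j$.
\end{proof}

We close with the projective spaces mentioned in the introduction.

\begin{example}
For $1\leq n\leq k$, the cokernel of
\[\pi^{2n}_s(\CP^k;\Zp)\to H^{2n}(\CP^k;\Zp)\]
is cyclic, and its order is at most $p(k/n)^n$ by Theorem \ref{thm:cokernel} and Corollary \ref{cor:growth}.

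For $n=1$ and $p^a\leq k\leq(p-1)p^a$, its order is exactly $p^a$, and the same is true for the cokernel of $h$ on $\pi^3(\Sigma\CP^k;\Zp)$. Indeed, Proposition \ref{prop:K} applied to $\CP^{p^a}\subseteq\CP^k$ gives the lower bound. The upper bound follows from (\ref{eq:upper}) and Proposition \ref{prop:reduce}(3), because $2k<qp^a+2=D_{a+1}$.
\end{example}

\end{document}
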